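\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\I}{\mathbb I}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bc}{{\boldsymbol c}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Exact formulas in sequential testing beyond exponential tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The errors of Wald's sequential probability ratio test are known in terms of a scale matrix when one hypothesis is of phase type and the other is its exponential tilt. We determine the exact range of such formulas. For two arbitrary equivalent distributions, a formula with $n\times n$ matrices exists if and only if the log-likelihood ratio of one observation has a matrix-exponential density of order at most $n$ on the positive half-line. Its law on the negative half-line is unrestricted. We find all pairs of phase-type distributions with this property. For every other phase-type pair the errors are limits of such formulas, with an explicit error bound. A closed form for all pairs is impossible: for an exponential against a suitable two-phase hyperexponential distribution, the errors are nowhere smooth in the decision boundaries once these are more than $\log(5/3)$ apart.
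\end{abstract}

\section{Introduction}

Let $\zeta_1,\zeta_2,\ldots$ be independent observations whose common law is either $\p_0$ (hypothesis $H_0$) or $\p_1$ (hypothesis $H_1$). We assume only that these two laws are distinct and equivalent, and we write $f_0,f_1$ for their densities with respect to a dominating measure. Put
\[
Y_k=\log\frac{f_0(\zeta_k)}{f_1(\zeta_k)},\qquad \Lambda_k=Y_1+\dots+Y_k,\qquad \Lambda_0=0 .
\]
Given $a<0<b$, Wald's test \cite{wald} samples until $N=\inf\{k:\Lambda_k\notin(a,b)\}$ and decides for $H_0$ exactly when $\Lambda_N\ge b$. Its errors are
\[
\alpha_0=\p_0(\Lambda_N\le a),\qquad \alpha_1=\p_1(\Lambda_N\ge b).
\]
No test with errors at most $\alpha_0$ and $\alpha_1$ needs fewer observations on average \cite{ww}. To use this optimality one has to match the boundaries to prescribed errors, and so one has to know $\alpha_0,\alpha_1$ as functions of $(a,b)$.

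Teugels and Van Assche \cite{tv} found these functions for two exponential densities, and asymptotic expansions for general densities are due to Lotov \cite{lotov}. Albrecher, Asadi and Ivanovs \cite[Thm.~1]{aai} treated a phase-type (PH) density $f_0$ against its exponential tilt $f_1(x)=e^{d-\theta x}f_0(x)$, $\theta>0$. Using the exit theory of \cite{ip}, they expressed both errors through the product $W_0(-a)W_0(b-a+d)^{-1}$, where $W_0$ is a scale matrix. Ivanovs and Yamazaki \cite{iy} later wrote $W_0$ as a sum of matrix exponentials and analysed the CUSUM procedure, under the same two assumptions.

There is also a general literature on random walks between two barriers; see \cite{kemperman,ekk} for representations through one-sided problems. It is well understood that jumps with a rational transform make exit problems finite-dimensional, see in particular Jacobsen \cite{jacobsen}. We are not aware of a converse, or of a result deciding whether the formula of \cite{aai} extends to two arbitrary PH densities.

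Here we answer both questions. Sections~\ref{sec:exit} and~\ref{sec:scale} construct a scale matrix without a PH or tilting assumption. In Section~\ref{sec:main} we obtain both errors whenever $Y_1$ has a matrix-exponential density on $(0,\infty)$. This half of Theorem~\ref{thm:main} follows the tradition just described. The main point is the other half: the condition is necessary, and no smaller matrices will do. Section~\ref{sec:ph} lists the PH pairs that satisfy it. Section~\ref{sec:limit} shows that for all PH pairs the formula still gives the errors in the limit, with geometric convergence for a class that includes any two Erlang densities. In Section~\ref{sec:smooth} we prove that the errors can be nowhere smooth, which rules out closed forms well beyond those built from scale matrices. Section~\ref{sec:ex} contains examples.

\section{Wald's test and two-sided exit}\label{sec:exit}

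We write $Y$ for a generic increment, and $\p$ for either of $\p_0,\p_1$. Since
\begin{equation}\label{eq:link}
\p_1(Y\in\D y)=e^{-y}\,\p_0(Y\in\D y)
\end{equation}
and $\p_0\ne\p_1$, the increment takes both signs with positive probability. For $w>0$ let $h(x,w)$ be the probability that $x+\Lambda_k$, $k\ge0$, visits $[w,\infty)$ before $(-\infty,0]$. As a function of $x$ it is nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$ and one on $[w,\infty)$. With a subscript for the hypothesis,
\begin{equation}\label{eq:errors}
1-\alpha_0=h_0(-a,b-a),\qquad \alpha_1=h_1(-a,b-a).
\end{equation}
On bounded Borel functions on $(0,w)$, with the supremum norm, define
\[
Kg(x)=\e\,[g(x+Y);\,0<x+Y<w].
\]
Conditioning on the first step gives
\begin{equation}\label{eq:first}
h(x,w)=Kh(\cdot,w)(x)+\p(Y\ge w-x),\qquad 0<x<w.
\end{equation}
Let $\beta=\e_0e^{-Y/2}=\e_1e^{Y/2}<1$. Under either hypothesis Markov's inequality yields $\|K^k\|\le\p(|\Lambda_k|<w)\le e^{w/2}\beta^k$. Hence $I-K$ is invertible. Splitting the Neumann series at $k=\lceil w/(2\log\beta^{-1})\rceil$ we get
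\begin{equation}\label{eq:M}
\|(I-K)^{-1}\|\le M:=\frac{w+4}{2(1-\beta)} .
\end{equation}

Interchanging the hypotheses replaces $Y$ by $-Y$ and $(a,b)$ by $(-b,-a)$, and it swaps the errors. Every result below therefore has a mirror image, in which the two half-lines exchange roles.

\section{Matrix-exponential densities and scale matrices}\label{sec:scale}

A function $\bn e^{Ty}\bt$, with a real $n\times n$ matrix $T$, a row $\bn$ and a column $\bt$, is called matrix-exponential (ME) of order at most $n$. If it is integrable on $(0,\infty)$, then in a representation of least order $T$ is \emph{stable}, that is, its eigenvalues have negative real parts. PH densities are ME, and they are strictly positive on $(0,\infty)$. See \cite{bn} for these facts.

For now let $(\bn,T,\bt)$ be any triple. The nonpositive increments enter through the renewal measure
\[
U=\sum_{k\ge0}\mu^{*k},\qquad \mu(\D y)=\p(-Y\in\D y),\quad y\ge0,
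\]
whose total mass is $1/\p(Y>0)$. Define the \emph{scale matrix} $W$ and the row $\br$ by the linear Volterra system
\begin{equation}\label{eq:W}
W(x)=\I-\int_0^x\big(TW(y)+\bt\,\br(y)\big)\D y,\qquad
\br(x)=\int_{[0,x)}\bn W(x-y)\,U(\D y).
\end{equation}
It has a unique solution with $W$ continuous. Iteration gives the absolutely convergent series
\[
W(x)=\sum_{k\ge0}\int_{[0,x]}\frac{(y-x)^k}{k!}\,\Phi^{*k}(\D y),\qquad \Phi=T\delta_0+\bt\bn\,U,
\]
which is of the type introduced in \cite{iy}. Equivalently, for large $s$,
\[
\int_0^\infty e^{-sx}W(x)\D x=\Big(s\I+T+\frac{\bt\bn}{1-\e[e^{sY};Y\le0]}\Big)^{-1}.
\]
The second equation in \eqref{eq:W} is equivalent to the renewal equation
\begin{equation}\label{eq:ren}
\br(x)=\bn W(x)+\e\,[\br(x+Y);\,-x<Y\le0].
\end{equation}

Let $\widetilde K$ arise from $K$ when the law of $Y$ on $(0,w)$ is replaced by $\bn e^{Ty}\bt\,\D y$:
\[
\widetilde Kg(x)=\e\,[g(x+Y);\,-x<Y\le0]+\int_0^{w-x}g(x+y)\,\bn e^{Ty}\bt\,\D y .
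\]
The next proof uses the familiar reduction of a semi-separable kernel to a linear system \cite{gk}, applied on one side of the diagonal only.

\begin{prop}\label{prop:solve}
If $I-\widetilde K$ is invertible, then so is $W(w)$. Moreover, for every column $\be$ the bounded solution of
\[
g(x)=\widetilde Kg(x)+\bn e^{T(w-x)}\be,\qquad 0<x<w,
\]
is $g(x)=\br(x)W(w)^{-1}\be$.
\end{prop}

\begin{proof}
For a column $\bc$ put $\bv=W\bc$ and $g=\br\bc$. By \eqref{eq:W} we have $\bv'=-T\bv-\bt g$ almost everywhere, so that
\begin{equation}\label{eq:v}
\bv(x)=e^{T(w-x)}\bv(w)+\int_0^{w-x}e^{Ty}\bt\,g(x+y)\,\D y .
\end{equation}
Inserting this in \eqref{eq:ren} gives $g(x)=\widetilde Kg(x)+\bn e^{T(w-x)}W(w)\bc$. If $W(w)\bc=0$, then $g=0$ on $(0,w)$, and \eqref{eq:v} gives $\bc=\bv(0)=0$. Thus $W(w)$ is invertible, and we take $\bc=W(w)^{-1}\be$.
\end{proof}

\section{Characterization of the solvable tests}\label{sec:main}

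A scale matrix formula writes an error as a row depending on $a$ times a column depending on $b-a$. To see what this forces, we first show that exit probabilities determine the law of the starting point.

\begin{prop}\label{prop:inj}
Let $\rho$ be a finite signed measure on $[1,\infty)$ such that $\int h(z,w)\rho(\D z)=0$ for all $w\ge1$. Then $\rho=0$.
\end{prop}

\begin{proof}
Let $\pi_z$ be the law of the supremum of $z+\Lambda_k$ up to the first visit to $(-\infty,0]$. The walk leaves every bounded interval, so this supremum is attained whenever it is finite. Hence $h(z,w)=\pi_z[w,\infty]$. By assumption, $\int\rho(\D z)\pi_z$ therefore vanishes on all Borel subsets of $J=[1,w)$, for any $w>1$.

For $z\in J$ put $q(z)=\pi_z(\{z\})$. Choose $\delta>0$ with $\p(Y\le-\delta)>0$. Then
\[
q(z)\ge q_0:=\p(Y\le-\delta)^{\lceil w/\delta\rceil}>0 .
\]
Let $L(z,\cdot)$ be the law of the first position strictly above $z$, on the event that this position lies in $J$ and is reached before $(-\infty,0]$. Then $L(z,J)\le1-q_0$. Decomposing the path at its successive records, we find
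\[
\pi_z(\D z')=\sum_{k\ge0}L^k(z,\D z')\,q(z'),\qquad z,z'\in J,
\]
while $\pi_z(J)=0$ for $z\ge w$. The series $\psi=\sum_k\rho|_JL^k$ converges in total variation, and we have shown that $q(z')\psi(\D z')=0$. So $\psi=0$, and $\rho|_J=\psi-\psi L=0$. As $w$ is arbitrary, $\rho=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\p_0\ne\p_1$ be equivalent probability measures and let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Under $\p_0$, the law of $Y$ on $(0,\infty)$ has an ME density $\bn e^{Ty}\bt$ of order at most $n$.
\item[(b)] There are a row-valued function $A$ and a column-valued function $B$, both of length $n$, such that $1-\alpha_0=A(-a)B(b-a)$ for all $a<0<b$.
\item[(c)] The same holds with $\alpha_1$ in place of $1-\alpha_0$.
\end{enumerate}
In this case, with $T$ stable and with $W,\br$ defined by \eqref{eq:W} under $\p_0$,
\begin{equation}\label{eq:main}
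\begin{aligned}
\alpha_0&=1-\br(-a)\,W(b-a)^{-1}(-T)^{-1}\bt,\\
\alpha_1&=e^{-b}\,\br(-a)\,W(b-a)^{-1}(\I-T)^{-1}\bt .
\end{aligned}
\end{equation}
\end{theorem}

No regularity of $A$ or $B$ is assumed, and the law of $Y$ on $(-\infty,0]$ may have atoms or a singular part.

\begin{proof}
Assume (a), and put $w=b-a$. Under $\p_0$ we have $\widetilde K=K$ and $\p_0(Y\ge y)=\bn e^{Ty}(-T)^{-1}\bt$ for $y>0$. The first formula in \eqref{eq:main} follows from \eqref{eq:errors}, \eqref{eq:first} and Proposition~\ref{prop:solve}.

For the second, let $X$ be the position at which $x+\Lambda_k$ leaves $(0,w)$, and let $g(x)=\e_0[e^{w-X};X\ge w]$. A change of measure at time $N$ gives
\[
\alpha_1=\e_0[e^{-\Lambda_N};\Lambda_N\ge b]=e^{-b}g(-a).
\]
Conditioning on the first step,
\[
g(x)-Kg(x)=\int_0^\infty e^{-u}\,\bn e^{T(w-x+u)}\bt\,\D u=\bn e^{T(w-x)}(\I-T)^{-1}\bt ,
\]
and Proposition~\ref{prop:solve} applies again. Since $e^{-b}=e^{-a}e^{-(b-a)}$, the formulas \eqref{eq:main} imply (b) and (c), after padding with zeros if necessary.

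Conversely, assume (b) or (c). Under the corresponding hypothesis, $h(x,w)=A(x)B(w)$ for $0<x<w$. For $x\in(0,1)$ let $O_x$ be the law of the position at which $x+\Lambda_k$ leaves $(0,1)$, restricted to $[1,\infty)$. By the strong Markov property,
\[
h(x,w)=\int h(z,w)\,O_x(\D z),\qquad w\ge1 .
\]
Any $n+1$ rows $A(x_j)$ satisfy a nontrivial linear relation. By Proposition~\ref{prop:inj} the measures $O_{x_j}$ satisfy the same relation. So the kernel $(x,z)\mapsto O_x(z,\infty)$ has rank at most $n$, and the functions $x\mapsto O_x(z,\infty)$, $z\ge1$, span a space of dimension at most $n$.

Put $R(y)=\p(Y>y)$. The operator $I-K$ of the interval $(0,1)$ maps $x\mapsto O_x(z,\infty)$ to $x\mapsto R(z-x)$. Therefore the kernel $R(u+y)$, $0<u<1$, $y\ge0$, also has rank at most $n$.

We finish with the classical argument for Hankel kernels of finite rank. For $0<\delta\le1$ let $V_\delta$ be the span of the functions $R(u+\cdot)$, $0<u<\delta$, on $[0,\infty)$. These spaces are nested and have dimension at most $n$, so they equal a fixed space $V$ for all $\delta\le\delta_0$. A left shift by at most $\delta_0/2$ maps $V=V_{\delta_0/2}$ into $V_{\delta_0}=V$. Hence all left shifts preserve $V$. The elements of $V$ are right-continuous, so the shifts form a matrix semigroup that is right-continuous at zero. It thus has the form $e^{Ty}$. Finally $R\in V$, being the pointwise limit of $R(u+\cdot)$ as $u\downarrow0$. Evaluating its shifts at zero gives $R(y)=\bn e^{Ty}\be$ with matrices of size $\dim V\le n$.

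So $Y$ has an ME density of order at most $n$ on $(0,\infty)$ under $\p$. If $\p=\p_1$, then by \eqref{eq:link} we pass to $\p_0$ on replacing $T$ by $T+\I$.
\end{proof}

\begin{remark}
Theorem~1 of \cite{aai} is a special case. There $f_0(x)=\bn_0e^{T_0x}\bt_0$ is PH and $Y=\theta\zeta-d$, so (a) holds with $T=T_0/\theta$, $\bt=\bt_0/\theta$ and $\bn=\bn_0e^{Td}$. The scale matrix of \cite{aai} solves $\theta W_0'(x)=-T_0W_0(x)-\bt_0\bn_0W_0(x-d)$, with $\theta W_0(0)=\I$ and $W_0=0$ on $(-\infty,0)$. Consider
\[
W(x)=\theta W_0(x+d)e^{Td},\qquad \br(x)=\theta\bn_0W_0(x)e^{Td}.
\]
The delay equation gives the first equation in \eqref{eq:W}, and variation of constants on $[x,x+d]$ gives \eqref{eq:ren}. Thus $\br(-a)W(b-a)^{-1}=\bn_0W_0(-a)W_0(b-a+d)^{-1}$. The two columns in \eqref{eq:main} become $\boldsymbol 1$ and $(\theta\I-T_0)^{-1}\bt_0$.
\end{remark}

\begin{remark}
The mean sample size is also available under (a). Put $u(x)=U[0,x)$ and $w=b-a$, and let $*$ denote convolution on $[0,\infty)$. Then
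\[
\e_0N=u(-a)-(\br\bt*u)(-a)+\br(-a)W(w)^{-1}(W\bt*u)(w).
\]
Indeed, $\bv=W\bc-W\bt*u$ and $g=u+\br\bc-\br\bt*u$ satisfy $\bv'=-T\bv-\bt g$ and $g(x)=1+\bn\bv(x)+\e_0[g(x+Y);-x<Y\le0]$. Choosing $\bc$ with $\bv(w)=0$ and using \eqref{eq:v} gives $g=1+Kg$, which is the equation for the mean exit time. For $\e_1N$ one works under $\p_1$ with $T-\I$.
\end{remark}

\section{Phase-type against phase-type}\label{sec:ph}

In this section $f_0\ne f_1$ are arbitrary PH densities on $(0,\infty)$, and $F_0$ is the distribution function of $f_0$. All three extend to entire functions of order at most one. The function $\ell=\log(f_0/f_1)$ is real-analytic and nonconstant on $(0,\infty)$, so $Y=\ell(\zeta)$ has a density.

\begin{theorem}\label{thm:ph}
The conditions of Theorem~\ref{thm:main} hold for some $n$ if and only if one of the following is true.
\begin{enumerate}
\item[(i)] The density $f_1$ is an exponential tilt of $f_0$, that is, $\ell(x)=\theta x-d$ with $\theta>0$.
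\item[(ii)] For some integer $m\ge1$, the function $u=(f_1/f_0)^{1/m}$ has infimum zero on $(0,\infty)$, and $Q(u)$ equals $F_0$ or $1-F_0$ for a real polynomial $Q$ with $Q(0)=0$.
\end{enumerate}
In case (ii), $f_1/f_0$ is bounded and strictly monotone on $(0,\infty)$, and it has no poles in $\mathbb C$.
\end{theorem}

\begin{proof}
Clearly (i) implies (a). Assume (ii). Since $Q'(u)u'=\pm f_0\ne0$, the function $u$ is strictly monotone. It is bounded because $|Q(u)|\le1$. At the end of $(0,\infty)$ where $u\to0$ we have $Q(u)\to0$, so $Q(u(x))$ is the $\p_0$-mass between that end and $x$. As $\sup u>1$, it follows that $\p_0(Y>y)=Q(e^{-y/m})$ for $y\ge0$, which gives (a). The identity for $Q(u)$ continues analytically along paths in $\mathbb C$ that avoid the zeros and poles of $f_1/f_0$. Near a pole $Q(u)$ would be unbounded while $F_0$ is entire, so there are no poles.

Now assume (a). Then $R(y)=\p_0(Y>y)$, $y\ge0$, extends to an entire exponential polynomial, which we also call $R$. It is monotone and not identically zero on $[0,\infty)$, hence positive there. So $\ell$ is unbounded above.

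If $\ell'(x)=0$ and $\ell(x)>0$, then $\p_0(|Y-\ell(x)|\le\delta)\ge c\sqrt\delta$ for some $c>0$ and all small $\delta$. This contradicts the boundedness of the density of $Y$ on $(0,\infty)$. Thus $\ell$ is strictly monotone on every component of $\{\ell>0\}$, and by Rolle's theorem every component extends to $0$ or to $\infty$. Hence $\ell\to\infty$ at one or both ends of $(0,\infty)$, and for large $y$ the set $\{\ell>y\}$ consists of one interval at each such end.

Suppose that $\ell\to\infty$ at both ends. Let $x_1$ and $x_2$ be its smallest and largest critical points, and let $\varphi_1,\varphi_2$ be the inverses of $\ell$ on $(0,x_1)$ and $(x_2,\infty)$. For large $y$,
\[
-R'(y)=\sum_{j=1}^2\frac{f_0(\varphi_j(y))}{|\ell'(\varphi_j(y))|}.
\]
By analyticity this persists for all $y>y_*=\max(\ell(x_1),\ell(x_2))$. As $y\downarrow y_*$ the right side tends to infinity and the left side stays bounded, which is impossible.

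So there is exactly one such end, and near it
\begin{equation}\label{eq:FR}
F(x)=R(\ell(x)),
\end{equation}
where $F$ is $F_0$ or $1-F_0$. This identity continues to all of $(0,\infty)$, and then along every path in $\mathbb C$ that avoids the zeros and poles of $f_1/f_0$. If there are no zeros or poles, Hadamard's factorization theorem shows that $\ell$ is affine. Its slope is positive because $\ell$ is unbounded above, and we have (i).

Otherwise, take a zero or pole, of order $m$. A loop around it changes $\ell$ by $\pm2\pi im$ and leaves $F$ unchanged. By \eqref{eq:FR}, $R$ has period $2\pi im$. An exponential polynomial with this period is a linear combination of the functions $e^{-ky/m}$, $k\in\mathbb Z$. Only $k\ge1$ can occur, since $R(y)\to0$ as $y\to\infty$. Hence $R(y)=Q(e^{-y/m})$ with $Q$ real and $Q(0)=0$, and \eqref{eq:FR} becomes (ii).
\end{proof}

Case (ii) does occur. If $f_1$ is the density of the maximum of $m+1$ independent variables with density $f_0$, then $f_1/f_0=(m+1)F_0^m$ and $Q$ is linear. In both (i) and (ii), the variable $\ell(\zeta)-\inf\ell$ has an ME density under $H_0$ and a tilt of that density under $H_1$. Among PH pairs, therefore, tilting is necessary up to a monotone transformation of the observations.

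\section{Convergent formulas for arbitrary pairs}\label{sec:limit}

Fix $w>0$ and suppose that $Y$ has a density $p$ on $(0,w)$ under $\p$. Given a polynomial $q$ of degree at most $n-2$, put
\[
S(y)=\p(Y\ge w)+\int_y^wq(u)\,\D u .
\]
Let $T$ be the $n\times n$ matrix with ones on the superdiagonal and zeros elsewhere, and let
\[
\bn=(1,0,\dots,0),\qquad \be=\big(S(0),S'(0),\dots,S^{(n-1)}(0)\big)^\top,\qquad \bt=-T\be .
\]
Then $\bn e^{Ty}\be=S(y)$ and $\bn e^{Ty}\bt=q(y)$. Define $W$ and $\br$ by \eqref{eq:W} for this triple. The nonpositive increments are still represented exactly, through $U$.

\begin{theorem}\label{thm:limit}
Let $\varepsilon=\int_0^w|p-q|\,\D y$ and let $M$ be as in \eqref{eq:M}. If $\varepsilon M<1$, then $W(w)$ is invertible and
\[
\big|h(x,w)-\br(x)W(w)^{-1}\be\big|\le\frac{\varepsilon M}{1-\varepsilon M},\qquad 0<x<w .
\]
In particular, for any two distinct PH densities, both errors are limits of scale matrix formulas.
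\end{theorem}

\begin{proof}
We have $\|K-\widetilde K\|\le\varepsilon$, so $I-\widetilde K$ has an inverse of norm at most $M/(1-\varepsilon M)$. By Proposition~\ref{prop:solve}, the function $g=\br W(w)^{-1}\be$ satisfies $(I-\widetilde K)g(x)=S(w-x)$. Subtracting this from \eqref{eq:first}, and using that $h(\cdot,w)=1$ on $[w,\infty)$, we obtain
\[
(I-\widetilde K)\big(h(\cdot,w)-g\big)(x)=\int_0^wh(x+y,w)\big(p(y)-q(y)\big)\D y .
\]
The right side is at most $\varepsilon$ in absolute value, which proves the bound. The last statement follows from \eqref{eq:errors}, because polynomials are dense in $L^1(0,w)$.
\end{proof}

If $p$ extends analytically to a neighbourhood of $[0,w]$, then Bernstein's theorem on polynomial approximation lets us choose $q$ so that $\varepsilon$ decays geometrically in $n$. We now locate the singularities of $p$ for PH pairs.

Call a PH pair \emph{regular} if $\ell$ has finitely many critical points in $(0,\infty)$ and $|\ell(x)|\to\infty$ as $x\to\infty$. A PH density $f_i$ is $e^{-\lambda_ix}$ times a nonzero polynomial, plus exponential terms that decay strictly faster \cite{oc}. Thus $\ell'(x)\to\lambda_1-\lambda_0$, while $\ell'$ is meromorphic at zero. Every pair with different decay rates is therefore regular.

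The \emph{singular values} $c_1,\dots,c_m$ of a regular pair are the values of $\ell$ at its critical points in $(0,\infty)$, one entry for each point, together with $\ell(0+)$ if this limit is finite. If $y$ is not singular, the preimage under $\ell$ of a small closed interval around $y$ is compact in $(0,\infty)$ and contains no critical point. Hence, under $\p_i$,
\begin{equation}\label{eq:p}
p(y)=\sum_{x:\,\ell(x)=y}\frac{f_i(x)}{|\ell'(x)|}
\end{equation}
is analytic outside the singular values. This gives the following.

\begin{cor}\label{cor:geom}
If a regular PH pair has only negative singular values, or none, then for all $a<0<b$ the formulas of Theorem~\ref{thm:limit} can be chosen to converge to the errors geometrically in $n$. If it has only positive singular values, the same holds after interchanging the hypotheses.
\end{cor}

\section{On the smoothness of the errors}\label{sec:smooth}

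Theorem~\ref{thm:ph} leaves open that a closed form of some other shape covers all PH pairs. We exclude this by showing that singular values of both signs can spread the jump of $h$ at the boundary over a dense set. For symmetric uniform steps the same mechanism produces finitely many break points, see \cite{ar}.

\begin{prop}\label{prop:rough}
Let $c_1,\dots,c_m$ be linearly independent over $\mathbb Q$, with $c_1>0>c_2$. Suppose that $Y$ has a density $p$ that is $C^\infty$ outside these points. Suppose also that there are $\kappa_j\in\mathbb C\setminus\{0\}$, $\sigma_j>0$ and $\epsilon>0$ such that
\begin{equation}\label{eq:symbol}
\int\chi_j(y)p(y)e^{i\xi(y-c_j)}\D y=\kappa_j\xi^{-\sigma_j}+O(\xi^{-\sigma_j-\epsilon}),\qquad \xi\to+\infty,
\end{equation}
where $\chi_j$ is a smooth cutoff with small support that equals one near $c_j$. If $w>c_1-c_2$ and $w\notin G=\mathbb Zc_1+\dots+\mathbb Zc_m$, then $h(\cdot,w)$ is not $C^\infty$ on any open subinterval of $(0,w)$.
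\end{prop}

\begin{proof}
Write $h=h(\cdot,w)$, viewed as a function on $\R$, and $\hat g(\xi)=\int g(x)e^{-i\xi x}\D x$. We say that $g\in H^r(z)$ if $g$ agrees near $z$ with an element of the Sobolev space $H^r(\R)$. Being bounded and monotone, $h$ belongs to $H^r(z)$ for all $z$ and all $r<1/2$.

\emph{The operator.} Put $Pg(x)=\int g(x+y)p(y)\D y$, and let $P_j$ be the same operator with $\chi_jp$ in place of $p$. Then $h=Ph$ on $(0,w)$. The function $Ph-\sum_jP_jh$ is smooth, because $(1-\sum_j\chi_j)p$ is smooth and integrable and the measure $\D h$ has compact support.

The operator $P_j$ multiplies $\hat g(\xi)$ by $e^{i\xi c_j}$ times the left side of \eqref{eq:symbol}. It therefore maps $H^r(\R)$ into $H^{r+\sigma_j}(\R)$. Shrinking the support of $\chi_j$ changes $\chi_jp$ by a test function and does not affect \eqref{eq:symbol}. We may thus arrange that $P_jg$ near $z$ depends only on $g$ in a prescribed neighbourhood of $z+c_j$.

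\emph{Model singularities.} Fix a smooth function $\phi$ on $(0,\infty)$ that vanishes near zero and equals one on $[1,\infty)$. For $s\ge0$ and $\gamma\in\mathbb C$ let $E_{s,\gamma}$ be the real function with Fourier transform $\gamma\phi(\xi)\xi^{-1-s}$ for $\xi>0$. Set $E_{s,0}=0$ also for $s<0$. Away from the origin $E_{s,\gamma}$ agrees with a Schwartz function, so
\begin{equation}\label{eq:notin}
E_{s,\gamma}\notin H^{1/2+s}(0)\qquad\text{if }\gamma\ne0 .
\end{equation}
The indicator of $(0,\infty)$ differs from $E_{0,-i}$ by a smooth function. By \eqref{eq:symbol},
\begin{equation}\label{eq:step}
P_j\big[E_{s,\gamma}(\cdot-z-c_j)\big]-E_{s+\sigma_j,\kappa_j\gamma}(\cdot-z)\in H^{1/2+s+\sigma_j+\epsilon/2}(\R).
\end{equation}

\emph{Propagation.} Each $z\in G$ is uniquely of the form $z=-\sum_jk_jc_j$ with integers $k_j$. Put $s(z)=\sum_jk_j\sigma_j$. Let $\mathcal N(z)$ be the number of paths from $0$ to $z$ with steps in $\{-c_1,\dots,-c_m\}$ whose points, except the initial one, all lie in $(0,w)$. Such a path has exactly $k_j$ steps equal to $-c_j$. So $\mathcal N(z)$ is finite, and it vanishes if $s(z)<0$. Moreover $\mathcal N(0)=1$, $\mathcal N(z)=0$ outside $[0,w]$, and $\mathcal N(z)=\sum_j\mathcal N(z+c_j)$ in $(0,w)$. Put
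\[
\gamma(z)=-i\,h(0+)\,\mathcal N(z)\prod_j\kappa_j^{k_j}.
\]
We claim that for every $z\in G$ there is $\delta>0$ such that
\begin{equation}\label{eq:claim}
h-E_{s(z),\gamma(z)}(\cdot-z)\in H^{1/2+s(z)+\delta}(z).
\end{equation}
This is clear if $s(z)<0$, and also if $z\notin[0,w]$. The point $w$ is not in $G$.

Consider $z=0$, and let $\sigma=\min_j\sigma_j$. The function $Ph$ is nondecreasing. It lies locally in $H^r$ for $r<1/2+\sigma$, so it is locally H\"older continuous with some exponent $\eta\in(0,1)$. Also $h(0+)=Ph(0)>0$. Near zero,
\[
h-h(0+)1_{(0,\infty)}=\big(Ph-Ph(0)\big)1_{(0,\infty)}=:g ,
\]
and $g$ is monotone and locally $\eta$-H\"older. These two properties give $\int_{-1}^1|g(x+\tau)-g(x)|^2\D x=O(|\tau|^{1+\eta})$. Hence $g\in H^r(0)$ for $r<(1+\eta)/2$, which proves \eqref{eq:claim} at $z=0$.

For the remaining points we use induction. Suppose that \eqref{eq:claim} holds whenever $s(z)<k\sigma$, as it does for $k=0$. Let $z\in G\cap(0,w)$ with $s(z)<(k+1)\sigma$. Then $s(z+c_j)=s(z)-\sigma_j<k\sigma$, so \eqref{eq:claim} holds at each $z+c_j$. Near $z$ we have $h=\sum_jP_jh$ up to a smooth function. Now \eqref{eq:step}, the mapping property of $P_j$ and the identity $\gamma(z)=\sum_j\kappa_j\gamma(z+c_j)$ give \eqref{eq:claim} at $z$.

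\emph{Density.} By \eqref{eq:notin} and \eqref{eq:claim}, $h$ is not smooth near any $z\in(0,w)$ with $\mathcal N(z)>0$. Start from zero, and add $|c_2|$ when the current point is below $c_1$ and subtract $c_1$ otherwise. This is the rotation by $|c_2|$ on a circle of length $c_1-c_2$, and its rotation number is irrational. The orbit never returns to zero and is dense in $(0,c_1-c_2)\subset(0,w)$. Adding further steps $|c_2|$, we see that the points with $\mathcal N(z)>0$ are dense in $(0,w)$.
\end{proof}

\begin{theorem}\label{thm:rough}
Suppose that the singular values of a regular PH pair are linearly independent over $\mathbb Q$, and that $c_1>0>c_2$. Then neither $\alpha_0$ nor $\alpha_1$ is $C^\infty$ on any nonempty open subset of
\[
\{(a,b):\ a<0<b,\ b-a>c_1-c_2\}.
\]
\end{theorem}

\begin{proof}
The density \eqref{eq:p} is smooth outside the singular values. For $f=f_0$ or $f=f_1$, the left side of \eqref{eq:symbol} equals
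\[
\int_0^\infty\chi_j(\ell(x))f(x)e^{i\xi(\ell(x)-c_j)}\D x .
\]
The amplitude is smooth and has compact support in $[0,\infty)$. The singular values are distinct, so this support contains exactly one point that is critical or is the endpoint $0$. The rest of the support contributes $O(\xi^{-r})$ for every $r$. We apply the method of stationary phase \cite[Ch.~II]{erdelyi} at that point, where $\ell-c_j$ vanishes to some finite order $k$.

At an interior point $k\ge2$ and $f>0$. The integral is $\kappa_j\xi^{-1/k}+O(\xi^{-2/k})$, where $\kappa_j$ is a positive multiple of $e^{\pm i\pi/(2k)}$ for even $k$ and of $\cos(\pi/(2k))$ for odd $k$.

At the endpoint, $\ell$ is analytic because $\ell(0+)$ is finite, and $f$ vanishes to some order $l\ge0$. The integral is $\kappa_j\xi^{-(l+1)/k}+O(\xi^{-(l+2)/k})$, where $\kappa_j$ is a positive multiple of $e^{\pm i\pi(l+1)/(2k)}$.

In each case $\kappa_j\ne0$, so Proposition~\ref{prop:rough} applies under both hypotheses. Since $G$ is countable, every open set as in the statement contains a segment on which $b-a$ is a constant outside $G$. The result follows from \eqref{eq:errors}.
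\end{proof}

The formulas in \cite{tv,aai,iy} are analytic between finitely many break points in any bounded region. For the pairs in Theorem~\ref{thm:rough}, no expression with this property can represent the errors. We do not classify the smoothness of the errors for all PH pairs: rationally dependent singular values and non-regular pairs remain open in general. Theorems~\ref{thm:main}--\ref{thm:limit} have no such restriction.

\section{Illustrations}\label{sec:ex}

\begin{example}[Claim times and claim sizes]
An observation is a pair $(\zeta,Z)$, consisting of a waiting time and a claim size. Under $H_0$ they are independent, $\zeta$ has the PH density $\bn_0e^{T_0x}\bt_0$, and $Z\ge0$. Under $H_1$ claims are more frequent and larger: the joint law is reweighted by $C^{-1}e^{-\theta\zeta+\theta'Z}$, where $\theta,\theta'>0$ and we assume $C=\e_0e^{-\theta\zeta+\theta'Z}\le1$. Then $Y=\theta\zeta-D$ with $D=\theta'Z-\log C\ge0$. Condition (a) holds with
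\[
T=T_0/\theta,\qquad \bt=\bt_0/\theta,\qquad \bn=\bn_0\,\e_0e^{TD}.
\]
So \eqref{eq:main} gives both errors, with no further condition on the claim size distribution.
\end{example}

\begin{example}[Tilting without phase type]
Let $f_0$ be any density on $(0,\infty)$ and let $f_1(x)=e^{d-\theta x}f_0(x)$, $\theta>0$. By Theorem~\ref{thm:main}, a formula as in (b) exists if and only if $f_0$ agrees almost everywhere on $(d/\theta,\infty)$ with an ME function. This fails for gamma densities with non-integer shape and for lognormal densities. These are analytic on $(0,\infty)$, however, so Theorem~\ref{thm:limit} converges geometrically for them.
\end{example}

\begin{example}[Erlang densities with different shapes]
Here $f_1(x)/f_0(x)=Cx^ke^{-\theta x}$ with $k\ne0$ and $\theta\in\R$. Neither this ratio nor its reciprocal is both bounded and monotone. By Theorem~\ref{thm:ph} there is no finite scale matrix formula, in either order of the hypotheses. The pair is regular, $\ell(0+)$ is infinite, and $\ell$ has at most one critical point. Such a point is a global extremum, so its value is nonzero. Hence Corollary~\ref{cor:geom} applies.
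\end{example}

\begin{example}[Exponential against hyperexponential]
Take
\[
f_0(x)=e^{-x},\qquad f_1(x)=\tfrac18e^{-x/2}+\tfrac98e^{-3x/2},
\]
which both have mean one. The ratio $f_1/f_0$ equals $5/4$ at zero and has a single critical point, at $x=\log9$, with value $3/4$. The singular values are $c_1=\log(4/3)$ and $c_2=-\log(5/4)$, which are linearly independent over $\mathbb Q$. By Theorem~\ref{thm:rough}, both errors are nowhere smooth on $\{b-a>\log(5/3)\}$.

This behaviour is typical nearby. Let $f_1(x)=\eta\lambda e^{-\lambda x}+(1-\eta)\lambda'e^{-\lambda'x}$ with $0<\lambda<1<\lambda'$ and $0<\eta<\eta_*=(\lambda'-1)/(\lambda'-\lambda)$. Then $f_1/f_0$ is strictly convex and exceeds one at zero, so again there are two singular values $c_1>0>c_2$. The ratio $c_2/c_1$ is analytic in $\eta$, is nonzero, and tends to zero as $\eta\uparrow\eta_*$. It is therefore irrational, and Theorem~\ref{thm:rough} applies, for all but countably many $\eta$.
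\end{example}

\begin{example}[An arbitrary PH null hypothesis]
For any PH density $f_0$ and $\eta\in(0,1)$, the density $f_1=(1-\eta)f_0+2\eta f_0(1-F_0)$ is PH, being a mixture of $f_0$ and the density of the minimum of two independent copies. Under $H_0$ the ratio $f_1(\zeta)/f_0(\zeta)$ is uniform on $(1-\eta,1+\eta)$. So $Y$ has density $e^{-y}/(2\eta)$ between $c_2=-\log(1+\eta)$ and $c_1=-\log(1-\eta)$, and \eqref{eq:symbol} holds under both hypotheses with $\sigma_1=\sigma_2=1$. For all but countably many $\eta$, Proposition~\ref{prop:rough} shows that the errors are nowhere smooth on $\{b-a>\log\frac{1+\eta}{1-\eta}\}$. Thus every PH density has PH alternatives, arbitrarily close to it, for which the errors have no piecewise smooth formula.
\end{example}

\end{document}
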